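# Optimal two-qubit gates for quantum-dot electron spins coupled by trapped exciton-polaritons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best controlled-Z gate that coherent pumping can produce between quantum-dot spins in tunnel-coupled polariton traps. Let $U$ be the tunnel coupling, $\gamma$ the polariton decay rate, and $\eta$ the detected fraction of the decay products. To leading order the least infidelity is $(1-\eta)\pi\gamma/4U$. The lower bound covers every pulse shape, power and duration. For the device of Puri, McMahon and Yamamoto, operated without detection, it limits the fidelity to 98.21%, below their quoted 99.4% in 38 ns. We give a linearly polarized pulse that reaches at least 98.10% in the same device in 0.40 ns, with no more polaritons. Homodyne detection at 90% efficiency, followed by single-spin phase corrections, raises this to at least 99.51%. We also design a two-dimensional array in which one pulse performs all nearest-neighbor gates among any chosen spins, with an error per spin that does not grow with the array.

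## I. Introduction

A surface-code processor spends most of its time on entangling gates between neighboring qubits in a plane. These gates need errors below roughly one percent, and they must retain that accuracy when run in parallel [1]. Electron spins in self-assembled quantum dots (QDs) are compact and optically addressable. However, dots that can be addressed separately are too far apart to interact directly.

Quantum-well exciton-polaritons can bridge this distance [2,3]. Puri, McMahon and Yamamoto [4] proposed placing a polariton trap under each dot, with tunneling between adjacent traps. Their central result is a controlled-Z (CZ) gate with a duration of 38 ns and a fidelity of 99.4%. Their summary table lists 24 ns and an average fidelity of 99.8%. Here we find how accurate and how fast such a gate can be, and how to run many of them at once.

## II. Polariton- and resonator-based approaches

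The gate of Ref. [4] is a resonator-induced phase gate. Such gates have since been optimized and demonstrated in superconducting circuits [5,6]. When both qubits share one mode, the loss error falls as the pump is detuned, and squeezed input reduces it further [7,8]. For qubits in separate modes, Royer *et al.* [8] derived the effective coupling, and Deng *et al.* [9] analyzed and numerically optimized a three-resonator gate. We know of no earlier fidelity limit for separate modes that covers all pulses.

We obtain three results.

1. A nonperturbative fidelity limit for any network of traps, including arbitrary measurements on the collected light.
2. A gate that attains the limit to leading order, with an explicit error bound. It is 95 times shorter than the 38 ns gate of Ref. [4].
3. An array that supports parallel gates with a size-independent error per spin.

Several ingredients have precedents. Driving between two normal modes has been used for ions in separate wells [10]. Linear polarization appears in polariton spin readout [11]. Undoing measurement-induced dephasing from a homodyne record is established in circuit QED [12,13]. Strictly local gates are possible when each bond has its own resonators [14], whereas our array needs only one trap coupled to each spin. The array uses a known property of the inverses of graphs with pendant vertices [15], and it is related to interactions mediated by compact photonic states [16].

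## III. Setup

We use the model of Ref. [4] and keep both circular polarizations, $\sigma=\pm1$. With $\hbar=1$,

$$
H=\sum_\sigma\left[a_\sigma^\dagger(h+\sigma VZ)a_\sigma+f_\sigma^\dagger a_\sigma+a_\sigma^\dagger f_\sigma\right]. \tag{1}
$$

Here $a_\sigma$ is the column of trap annihilation operators, $h$ contains the trap energies and tunnel couplings, and $f_\sigma(t)$ is the pump. The diagonal matrix $Z$ contains the Pauli operators $Z_j$, with zeros for traps that have no dot. Each mode starts empty and decays at rate $\gamma$ into its own vacuum bath. A fraction $\eta$ of each output reaches a detector.

The parameters of Ref. [4] are

$$
U=0.5\ \text{meV},\qquad V=V_{\rm ex}+\chi=2.1\ \mu\text{eV},\qquad\gamma=12\ \mu\text{eV}, \tag{2}
$$

with about 400 polaritons at the pulse peak. We conservatively read this as 200 per trap. Photon escape contributes $10\ \mu$eV to $\gamma$, and exciton decay contributes $2\ \mu$eV.

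Fix a spin configuration $s=(s_1,s_2,\dots)$ with $s_j=\pm1$. Let $H_s$ be the resulting one-polariton matrix, including both polarizations. The traps remain in a coherent state whose amplitude obeys

$$
i\dot\alpha_s=(H_s-i\gamma/2)\alpha_s+f. \tag{3}
$$

For a trajectory $v(t)$, let $\tilde v$ denote the emitted amplitude $\sqrt\gamma\,v(t)$ together with the amplitude left at the final time $T$. Thus

$$
\langle\tilde v,\tilde v'\rangle=\gamma\int_0^Tv^\dagger v'\,dt+v(T)^\dagger v'(T).
$$

Up to a phase, the traps and baths end in the coherent state $|\tilde\alpha_s\rangle$. Tracing them out multiplies the spin density-matrix element $\varrho_{ss'}$ by

$$
M_{ss'}=\exp\left[-i\int_0^T\alpha_{s'}^\dagger(H_s-H_{s'})\alpha_s\,dt\right],\qquad
|M_{ss'}|=e^{-\|\tilde\alpha_s-\tilde\alpha_{s'}\|^2/2}. \tag{4}
$$

The first formula follows by taking the trace of the master equation for the $ss'$ block, which is proportional to $|\alpha_s\rangle\langle\alpha_{s'}|$ [17]. Equations (3) and (4) are exact.

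We write $F$ for the process fidelity to CZ, allowing single-spin $Z$ rotations. For a channel of the form (4), $F$ equals the fidelity of the entangled state produced from $|{+}{+}\rangle$, the measure used in the text of Ref. [4]. The average gate fidelity is $\bar F=(4F+1)/5$.

## IV. Fidelity limit set by tunnel coupling

Divide the modes into two groups, so that spin 1 couples only to the first and spin 2 only to the second. Let $P$ project onto the first group, and suppose that

$$
\|Ph(t)(1-P)\|\le U .
$$

This holds for two traps. It also holds for the whole square lattice of Ref. [4], because the bonds crossing a straight line have no traps in common. Define

$$
\epsilon=\frac{\pi\gamma}{4\sqrt{U^2+\gamma^2/4}} .
$$

**Result 1.** Allow any duration, any coherent pumps, any time dependence of $h$ and of the spin couplings, and ideal spin-echo pulses, all fixed in advance. Without detection,

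$$
1-F\ge\tfrac14\left(1-e^{-4\epsilon+2\epsilon^2}\right). \tag{5}
$$

Suppose instead that the collected light is measured in any way, and the spins are then corrected by local operations and classical communication, without postselection. Then

$$
1-F\ge\tfrac14\left(1-e^{-4(1-\eta)\epsilon(1-\sqrt{8\epsilon})}\right). \tag{6}
$$

The proof is in Appendix A. Physically, the field that carries information about a spin needs a time of order $1/U$ to cross the cut, and it leaks throughout that time.

For the parameters (2), $\epsilon=0.01885$, and Eq. (5) gives

$$
F\le98.21\%,\qquad\bar F\le98.57\%.
$$

Both fidelities quoted in Ref. [4] therefore exceed what its Hamiltonian allows.

The discrepancy comes from Appendix F of that paper, which discards the antisymmetric mode because the pump does not drive it. The spins do scatter polaritons into that mode, and its contribution to the entangling phase has the opposite sign.

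Consider a slow pulse with detuning $\delta$ and occupation $nE(t)^2$ per trap, and put $T_e=\int E^2dt$. With both modes kept, the gate is $e^{i\theta Z_1Z_2}$, where to lowest order (Appendix C)

$$
\theta=\frac{2nV^2T_eU}{U^2-\delta^2},\qquad
1-F=\frac{\gamma|\theta|}{U}\,\frac{\delta^2+U^2}{|\delta^2-U^2|}. \tag{7}
$$

The first expression has the form found in Ref. [8], and it vanishes at $U=0$ as it must. The second shows that large detuning does not push the error below $\gamma|\theta|/U$. The same error is available at $\delta=0$, where the interaction is 99 times stronger than at the detuning $\delta=10U$ of Ref. [4].

## V. Two-qubit controlled-phase gate

### A. Mid-gap pump

For two identical traps, we pump at the bare polariton frequency, halfway between the normal modes. In this frame

$$
h=\begin{pmatrix}0&U\\U&0\end{pmatrix}.
$$

Both traps receive the same linearly polarized pulse for $0\le t\le T$:

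$$
f_{j\sigma}=\sqrt{n/2}\,\left[i\dot E-(U-i\gamma/2)E\right],\qquad E(t)=\sin^2(\pi t/T). \tag{8}
$$

Without the spins, this creates exactly the amplitude $\alpha_{j\sigma}=\sqrt{n/2}\,E(t)$.

Flipping both spins is now equivalent to exchanging the polarizations. The single-spin phases therefore cancel to all orders in $V$.

### B. Homodyne measurement and feedforward

Put $S=\mathrm{diag}(s_j)$. The spin-dependent part of the field is close to

$$
\beta_{0,\sigma}=-\sigma Vh^{-1}S\alpha_\sigma . \tag{9}
$$

This field is real, linear in the spins, and odd in $\sigma$. The leaked information thus lies in one quadrature of the polarization orthogonal to the pump.

Write the collected part of (9) as $\sqrt{\eta\gamma}\,\beta_0=\sum_js_jk_j(t)$, and let $b(t)$ be the collected field. We measure the conjugate quadratures

$$
\hat q_j=i\int k_j\cdot(b^\dagger-b)\,dt, \tag{10}
$$

which commute because the $k_j$ are real. For outcomes $q_j$, we apply $\prod_je^{iq_jZ_j}$. Every outcome is accepted. The correction commutes with later CZ gates and can be deferred until the next transverse spin rotation.

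### C. Fidelity and gate time

Assume $V<U$. With $\nu=2\pi/T$, define

$$
\rho=\frac{\sqrt{V^2+\gamma^2/4}}{U-V}+\frac{U\nu\,(1+2\nu/\gamma)}{\sqrt3\,(U-V)^2}. \tag{11}
$$

**Result 2.** If $3\rho^2<1$, there is a pump strength with

$$
n\le\frac{\pi U}{3V^2T(1-3\rho^2)} \tag{12}
$$

for which the protocol implements $e^{i\pi Z_1Z_2/4}$, equivalent to CZ, with

$$
F\ge\exp\left[-\frac{\pi\gamma}{4U}\,\frac{1-\eta+3\rho^2}{1-3\rho^2}\right]. \tag{13}
$$

The same bound holds for every input state. It includes all orders in $V$, nonadiabatic excitation, and any polaritons remaining at time $T$. The proof is in Appendix B.

For example, take the parameters (2) and $T=0.40$ ns. Then $\nu=10.34\ \mu$eV, $\rho<0.0456$ and $n<197$. Without detection, $F\ge98.10\%$, within 0.11 percentage points of the limit for any pulse.

A single-sided cavity with 90% overall homodyne efficiency has $\eta=0.9\times10/12=0.75$. The same pulse then gives $F\ge99.51\%$.

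One can trade speed for fidelity by lowering the exciton fraction. Assume the Hopfield scalings, with $V$ proportional to the exciton fraction and $U$ to the photon fraction. An exciton fraction of 0.2 gives $V=0.84\ \mu$eV, $U=0.8$ meV, $\gamma=16.8\ \mu$eV and $\eta=6/7$. At $T=4$ ns we obtain $\rho<0.0115$, $n<197$ and $\bar F\ge99.81\%$.

More generally, fix $\eta<1$ and let $\gamma/U$ and $V/U$ tend to zero. Choosing $T\ge1/\gamma$ makes $\rho\to0$, so Eqs. (6) and (13) match:

$$
\inf(1-F)=(1-\eta)\frac{\pi\gamma}{4U}\,[1+o(1)]. \tag{14}
$$

The pulse is also optimal in its use of polaritons. Let $\mathcal A$ be the time integral of the total occupation, and put $\mathcal A_0=\pi U/4V^2$. Our pulse has $\mathcal A=\mathcal A_0[1+O(\rho^2)]$. To lowest order in $V$ and in the error, every CZ pump on these two traps with $\mathcal A\le\mathcal A_0$ obeys, without detection,

$$
1-F\ge\frac{\pi\gamma}{4U}\left(\frac{2\mathcal A_0}{\mathcal A}-1\right) \tag{15}
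$$

(Appendix C). To this order, with at most 400 polaritons, the optimal error requires a duration of at least 0.146 ns. Our pulse is longer essentially by its shape factor $8/3$.

At equal occupation, the peak pump power is smaller than that of Ref. [4] by about $(\delta+U)^2/U^2=121$. The pulse energy is smaller by about $10^4$.

## VI. Parallel gates in a two-dimensional array

On a uniform square lattice the bare polariton frequency lies inside the band, so the mid-gap pulse does not carry over directly. We therefore modify the layout.

Take a square lattice of bus traps without dots, with tunnel coupling $J$ and adjacency matrix $A$. Attach one spin trap to each bus trap with coupling $W$. All traps have the same frequency. Listing the spin traps first,

$$
h=\begin{pmatrix}0&W\\W&JA\end{pmatrix},\qquad
h^{-1}=\begin{pmatrix}-JA/W^2&1/W\\1/W&0\end{pmatrix}. \tag{16}
$$

The inverse is bounded, so the pump lies in a gap. Moreover, the static response between spin traps is *exactly* nearest-neighbor.

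Choose any set $\Lambda$ of spins. Set $\alpha_{j\sigma}=\sqrt{n/2}\,E(t)$ on their traps and zero elsewhere, and apply

$$
f=(i\partial_t+i\gamma/2-h)\alpha,\qquad nT_e=\frac{\pi W^2}{8V^2J}. \tag{17}
$$

Only the selected spin traps and their bus traps are illuminated. This is an exact, time-dependent version of the neighbor cancellation in Ref. [4]. Feedforward again follows Eqs. (9) and (10), and each $q_j$ involves at most five traps. The target is

$$
\exp\Big(-\frac{i\pi}{4}\sum_{\langle ij\rangle\subset\Lambda}Z_iZ_j\Big),
$$

which is a CZ on every bond within $\Lambda$, up to $Z$ rotations.

The only errors are phase errors. Define $p_j$ as the probability of finding spin $j$ in $|-\rangle$ after preparing all spins in $|+\rangle$, running the protocol, and undoing the target.

**Result 3.** Fix $0<J/W\le1$ and a nonzero real smooth function $E_0$ supported in $[0,1]$. Let $E(t)=E_0(t/T)$ with $\gamma T\ge1$, and put $\zeta=(V+\gamma)/W$. If site $j$ has $z_j$ lattice neighbors, then

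$$
p_j=\begin{cases}(1-\eta)\dfrac{\pi\gamma}{8J}\left(1+\dfrac{z_jJ^2}{W^2}\right)+O(\zeta^2),&j\in\Lambda,\\[2mm]O(\zeta^2),&j\notin\Lambda.\end{cases} \tag{18}
$$

The implied constants depend only on $J/W$ and $E_0$. They are independent of $\Lambda$ and of the array size. The proof is in Appendix D.

A spin therefore suffers the same leading error whether it takes part in one gate or four. For $\eta=0$, Result 1 and a union bound give $p_i+p_j\ge(\pi\gamma/4J)[1-O(\gamma/J)]$ on every active bond, for any pump. For $J\ll W$, Eq. (18) approaches this limit on all bonds simultaneously.

As an example, take $W=0.5$ meV and $J=0.25$ meV, so that no coupling exceeds that of Ref. [4]. With $n=200$ we find $T_e=0.29$ ns, or $T=0.78$ ns for an envelope of mean square $3/8$. For $\eta=0.75$, the leading error is 0.94% per spin for the entire layer. With all bonds active, this is 0.47% per gate.

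In the surface code, selecting the data spins and one family of ancillas activates exactly the bonds needed for that family's checks. Two pulses thus supply all the entangling gates of a code cycle.

## VII. Conclusions

Table I compares the two-trap results. The ratio $\gamma/U$ sets a fidelity limit that no detuning or pump shaping can overcome. The mid-gap pulse reaches this limit in less than a nanosecond, and feedforward removes the detected share of the remaining error.

**Table I.** Gate times and fidelities. Detection assumes a single-sided cavity and 90% overall efficiency. Times exclude classical processing.

| Scheme | Time | $F$ | $\bar F$ |
|---|---|---|---|
| Ref. [4], text (excluded by Eq. (5)) | 38 ns | 99.4% | |
| Ref. [4], table (excluded by Eq. (5)) | 24 ns | | 99.8% |
| Any coherent pump, no detection | any | ≤ 98.21% | ≤ 98.57% |
| Mid-gap pulse, no detection | 0.40 ns | ≥ 98.10% | ≥ 98.48% |
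| Mid-gap pulse with feedforward | 0.40 ns | ≥ 99.51% | ≥ 99.61% |
| Same, exciton fraction 0.2 | 4.0 ns | ≥ 99.76% | ≥ 99.81% |

All our numbers are evaluations of analytic formulas for the model (1). As in the gate analysis of Ref. [4], this model omits polariton-polariton interactions, higher trap levels and intrinsic spin decoherence. We take single-qubit operations as ideal and have not analyzed readout in the new array. The two-trap figures are bounds, while the array figures are leading-order values. Result 1 does not cover nonclassical pumps, feedback during the pulse, or transverse spin control other than echoes.

The proofs use only linear modes with dispersive coupling, so they also apply to coupled microwave resonators in that regime.

## Appendix A: Proof of the fidelity limit

Any other spins can be fixed in $Z$ eigenstates and absorbed into $h$, because the general two-spin channel is a mixture of these cases. An echo pulse reverses the sign of a coupling. We may therefore write

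$$
H_s=h+s_1V_1+s_2V_2,\qquad PV_1=V_1,\qquad PV_2=0,
$$

where $h$, $V_1$ and $V_2$ are Hermitian and may depend on time.

### 1. Entangling phase across the cut

Expand $\alpha_s=c+s_1x+s_2y+s_1s_2w$, and put $L=i\partial_t-h+i\gamma/2$. Equation (3) gives

$$
Lx=V_1c+V_2w,\qquad Ly=V_2c+V_1w.
$$

Hence $PLx=V_1c$ and $PLy=V_1w$.

Write the imaginary part of the exponent of $M_{(+,s_2),(-,s_2)}$ as a constant plus $2s_2\theta_1$. Define $\theta_2$ by exchanging the spins. From Eq. (4),

$$
\theta_1=-2\,\mathrm{Re}\int(y^\dagger V_1c-x^\dagger V_1w)\,dt
=-2\,\mathrm{Re}\int(y^\dagger PLx-x^\dagger PLy)\,dt .
$$

The real part of the last integrand is

$$
-(\partial_t+\gamma)\,\mathrm{Im}(y^\dagger Px)-\mathrm{Re}\,y^\dagger[P,h]x .
$$

Integrating, and repeating the calculation with $1-P$ for spin 2, gives

$$
\theta_1=I+2\,\mathrm{Im}\langle\tilde y,P\tilde x\rangle,\qquad
\theta_2=I-2\,\mathrm{Im}\langle\tilde y,(1-P)\tilde x\rangle,
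$$

where $I=2\,\mathrm{Re}\int y^\dagger[P,h]x\,dt$. Thus $\theta_{1,2}=\theta\pm\mu$, with

$$
\theta=I+\mathrm{Im}\langle\tilde y,(2P-1)\tilde x\rangle,\qquad\mu=\mathrm{Im}\langle\tilde y,\tilde x\rangle. \tag{A1}
$$

Neither the pump nor the spin couplings appear explicitly in this identity.

We can write $\theta=\mathrm{Re}\langle\tilde y,\mathcal K\tilde x\rangle$. On the emitted amplitudes $\mathcal K=(2/\gamma)[P,h]-i(2P-1)$, and on the final amplitudes $\mathcal K=-i(2P-1)$. The two terms are anti-Hermitian and anticommute, and $\|[P,h]\|\le U$. Therefore

$$
\|\mathcal K\|\le\sqrt{1+4U^2/\gamma^2}=\frac{\pi}{2\epsilon}.
$$

Put $N=\|\tilde x\|^2+\|\tilde y\|^2+\|\tilde w\|^2$. Since $\|\tilde x\|\|\tilde y\|\le N/2$, both $|\theta|$ and $|\mu|$ are at most $\pi N/4\epsilon$. If $N=(1-u)\epsilon$ with $0\le u\le1$, it follows that

$$
|\sin2\theta|,\ |\sin2\mu|\le\cos(\pi u/2)\le1-u^2. \tag{A2}
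$$

### 2. No detection

Let $d_{ss'}=\|\tilde\alpha_s-\tilde\alpha_{s'}\|^2/2$. Its mean over the 16 pairs is $N$. Each nonzero difference is twice a sum or difference of two of $\tilde x,\tilde y,\tilde w$, so $d_{ss'}\le4N$. Concavity then gives, for $\lambda\ge0$,

$$
\frac1{16}\sum_{s,s'}\left(1-e^{-\lambda d_{ss'}}\right)\ge\frac{1-e^{-4\lambda N}}4. \tag{A3}
$$

Let $\psi_{ss'}$ be the phase of $M_{ss'}$ minus its target value. Then $F=\frac1{16}\sum e^{-d_{ss'}}\cos\psi_{ss'}$, so

$$
1-F\ge\frac{1-e^{-4N}}4+\frac{e^{-4N}}{16}\sum_{s,s'}(1-\cos\psi_{ss'}). \tag{A4}
$$

If $N\ge\epsilon$, the first term already proves Eq. (5).

Otherwise write $N=(1-u)\epsilon$. For any choice of local $Z$ rotations, the two phases $\psi_{(+,s_2),(-,s_2)}$ differ by $4\theta_1-\pi$ modulo $2\pi$. Their cosines therefore sum to at most $2|\sin2\theta_1|$. The same holds for spin 2. By Eq. (A2),

$$
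|\sin2\theta_1|+|\sin2\theta_2|
=2\max\{|\sin2\theta\cos2\mu|,\ |\cos2\theta\sin2\mu|\}\le2(1-u^2).
$$

The eight ordered pairs that differ in one spin thus contribute at least $8u^2$ to the sum in Eq. (A4). Hence

$$
4F-3\le e^{-4N}(1-2u^2)\le e^{-4\epsilon+4\epsilon u-2u^2}\le e^{-4\epsilon+2\epsilon^2},
$$

which is Eq. (5).

### 3. Arbitrary detection

Entangle each spin maximally with a reference qubit. Remove the common displacement $\tilde c$, which acts separately on the collected and uncollected fields. The state before measurement is

$$
|\Omega\rangle=\tfrac12\sum_se^{i\phi_s}|s,s\rangle|\xi_s\rangle,\qquad
\xi_s=s_1\tilde x+s_2\tilde y+s_1s_2\tilde w .
$$

The phase of $M_{ss'}$ is $\phi_s-\phi_{s'}+\mathrm{Im}\langle\xi_{s'},\xi_s\rangle$. It follows that $\frac14\sum_ss_1s_2\phi_s=\theta_1-\mu=\theta$ modulo $\pi/2$.

Represent the measurement and correction by an isometry. It acts on neither the references nor the uncollected field $|\xi_s^{\rm u}\rangle$. Projecting the output onto the target state leaves $\frac14\sum_s|v_s\rangle|\xi_s^{\rm u}\rangle$, with apparatus vectors $\|v_s\|\le1$. Since $|\langle\xi^{\rm u}_{s'}|\xi^{\rm u}_s\rangle|\le e^{-(1-\eta)d_{ss'}}$, Eq. (A3) gives

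$$
1-F\ge\tfrac14\left(1-e^{-4(1-\eta)N}\right).
$$

This proves Eq. (6) unless $N=(1-u)\epsilon$ with $u>\sqrt{8\epsilon}$.

In that remaining case, replace each $|\xi_s\rangle$ by the vacuum to obtain $|\Omega_0\rangle$. Then

$$
\|\Omega-\Omega_0\|^2=2-\tfrac12\sum_se^{-\|\xi_s\|^2/2}\le N\le\epsilon .
$$

On $|\Omega_0\rangle$ the measurement supplies only shared randomness. The Schmidt coefficients between the two spin-reference pairs are $|\cos\theta|$ and $|\sin\theta|$, so the partial transpose has trace norm $1+|\sin2\theta|$. This norm cannot increase under local operations and classical communication. Half of it bounds the fidelity with any maximally entangled state of Schmidt rank two [18], and the target is such a state.

By Eq. (A2), the infidelity obtained from $|\Omega_0\rangle$ is therefore at least $u^2/2$. Applying the triangle inequality to the components orthogonal to the target gives

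$$
\sqrt{1-F}\ge u/\sqrt2-\sqrt\epsilon>\sqrt\epsilon .
$$

This is stronger than Eq. (6), and completes the proof.

## Appendix B: Error of the mid-gap gate

Fix $s$ and subtract the spin-independent field $\alpha$. In each polarization the remainder obeys

$$
i\dot\beta=K\beta+gE,\qquad K=h+\sigma VS-i\gamma/2,\qquad g=\sigma V\sqrt{n/2}\,(s_1,s_2)^{\mathsf T}.
$$

Let $(\cdot,\cdot)$ and $\|\cdot\|_2$ denote the $L^2$ product and norm over all times, summed over traps and polarizations. The field decays freely after $T$, so $\|\tilde\beta\|^2=\gamma\|\beta\|_2^2$.

Write $\beta=\beta_0+r$ with $\beta_0=-h^{-1}gE$. Since $T_e=3T/8$,

$$
B^2:=\|\beta_0\|_2^2=\frac{3nV^2T}{4U^2},\qquad(\beta_0,h\beta_0)=UB^2s_1s_2. \tag{B1}
$$

**Size of the remainder.** In frequency space,

$$
\hat r=\left[K^{-1}(K-h)h^{-1}-\omega K^{-2}+\omega^2K^{-2}(\omega-K)^{-1}\right]g\hat E .
$$

The operators satisfy

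$$
\|K^{-1}\|\le\frac1{U-V},\qquad\|K-h\|=\sqrt{V^2+\gamma^2/4},\qquad\|(\omega-K)^{-1}\|\le\frac2\gamma .
$$

Both $E$ and $\dot E$ vanish at the endpoints, and

$$
\int\dot E^2dt=\nu^2T_e/3,\qquad\int\ddot E^2dt=\nu^4T_e/3 .
$$

Parseval's identity and the triangle inequality give

$$
\|r\|_2\le\rho B. \tag{B2}
$$

**Cancellation at first order.** Put $\mathcal D=i\partial_t+i\gamma/2-\sigma VS$. The equation of motion becomes $hr=\mathcal D(\beta_0+r)$. We have

$$
\mathrm{Re}(\beta_0,\mathcal D\beta_0)=\mathrm{Re}(h^{-1}\beta_0,\mathcal D\beta_0)=0 .
$$

Indeed, the first two terms of $\mathcal D$ give imaginary contributions because $\beta_0$ is real, and the third cancels between the polarizations. Also $\|\mathcal D^\dagger\beta_0\|_2\le U\rho B$ and $\|\mathcal D^\dagger h^{-1}\beta_0\|_2\le\rho B$. Together with Eq. (B2), these imply

$$
|\mathrm{Re}(\beta_0,hr)|\le U\rho^2B^2,\qquad|\mathrm{Re}(\beta_0,r)|\le\rho^2B^2. \tag{B3}
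$$

In particular, $\|\beta\|_2^2\le(1+3\rho^2)B^2$.

**Phase and feedforward.** In the displaced frame the scalar terms $\sigma V\alpha_\sigma^\dagger S\alpha_\sigma$ cancel between polarizations. The vacuum amplitude of the joint field is then $\exp[-i(gE,\beta)]$. The field therefore ends in $e^{i\phi_s}|\tilde\beta\rangle$, where

$$
\phi_s=-\mathrm{Re}(gE,\beta)=UB^2s_1s_2+\mathrm{Re}(\beta_0,hr).
$$

Averaged over outcomes, the measurement and correction have the same effect on the spins as the unitary $\exp(i\sum_j\hat q_jZ_j)$. This unitary displaces the collected field by $-\sqrt{\eta\gamma}\,\beta_0$. It leaves a coherent state $|\xi_s\rangle$ with

$$
\|\xi_s\|^2=(1-\eta)\gamma\|\beta\|_2^2+\eta\gamma\|r\|_2^2\le\gamma B^2(1-\eta+3\rho^2). \tag{B4}
$$

It also adds a phase of magnitude

$$
\eta\gamma|\mathrm{Im}(\beta_0,r)|\le\gamma\rho B^2\le2U\rho^2B^2,
$$

where we used $\rho\ge\gamma/2U$.

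The whole protocol is invariant under $(s,\sigma)\to(-s,-\sigma)$. The total phase is consequently a constant plus $\theta s_1s_2$, exactly. The estimates above give

$$
|\theta-UB^2|\le3\rho^2UB^2 .
$$

Since $\theta$ is positive and proportional to $n$, we can choose $n$ so that $\theta=\pi/4$. Then $B^2\le\pi/[4U(1-3\rho^2)]$, which gives Eq. (12).

Finally, take any pure input, possibly entangled with a reference, with configuration probabilities $\pi_s$. Projecting the field onto the vacuum bounds its output fidelity:

$$
\Big\|\sum_s\pi_s|\xi_s\rangle\Big\|^2\ge\Big(\sum_s\pi_se^{-\|\xi_s\|^2/2}\Big)^2\ge e^{-\max_s\|\xi_s\|^2}.
$$

Equation (B4) now gives Eq. (13).

## Appendix C: Detuned pumps and the speed limit

This appendix works to lowest order in $V$. For two identical traps, put $z=\omega+i\gamma/2$ and $R=(z-h)^{-1}$. Then

$$
R_{11}=\frac z{z^2-U^2},\qquad R_{12}=\frac12\left(\frac1{z-U}-\frac1{z+U}\right)=\frac U{z^2-U^2}.
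$$

For an arbitrary spin-independent field $\alpha$, the scattered field is $\hat\beta_\sigma=\sigma VRS\hat\alpha_\sigma$. The phase and norm formulas of Appendix B give

$$
\theta=-2V^2\sum_\sigma\int\frac{d\omega}{2\pi}\,\mathrm{Re}(\hat\alpha_{1\sigma}^*\hat\alpha_{2\sigma})\,\mathrm{Re}R_{12},
$$

$$
N=\gamma V^2\sum_{j,\sigma}\int\frac{d\omega}{2\pi}\,|\hat\alpha_{j\sigma}|^2\left(|R_{11}|^2+|R_{12}|^2\right).
$$

With the phases calibrated, $1-F=N+O(N^2)$. A spectrum concentrated at $\omega=-\delta$, away from both resonances, yields Eq. (7).

The identity $R_{11}^2=R_{12}^2+R_{12}/U$ implies

$$
|R_{11}|^2+|R_{12}|^2\ge2|R_{12}|^2-|R_{12}|/U .
$$

Let $m$ be the mean of $U|R_{12}|$ over the normalized spectrum of $\alpha$. The condition $|\theta|=\pi/4$ requires $m\ge\mathcal A_0/\mathcal A$. Jensen's inequality gives

$$
N\ge\gamma V^2\mathcal A\,(2m^2-m)/U^2 .
$$

The right side increases for $m\ge1$. Substituting $m=\mathcal A_0/\mathcal A$ gives Eq. (15).

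## Appendix D: Size-independent error in the array

We may assume $\zeta\le1/20$, since otherwise Eq. (18) holds by enlarging the constant. Put $G=h^{-1}$ and

$$
R_s(\omega)=(\omega+i\gamma/2-h-\sigma VS)^{-1}.
$$

Let $\|\cdot\|_\infty$ be the maximum absolute row sum. For these symmetric matrices it also bounds the operator norm. Equation (16) gives $\|G\|_\infty\le5/W$. All estimates below are uniform in $s$ and $\sigma$.

**Resolvent bounds.** For $|\omega|\le W/20$, the Neumann series gives

$$
\|R_s+G\|_\infty\le50(|\omega|+\gamma+V)/W^2 .
$$

For other frequencies we use the Combes-Thomas argument [19]. Fix a trap $l$, and conjugate $h$ by the diagonal matrix with entries $e^{\kappa\,\mathrm{dist}(i,l)}$, where $e^\kappa=1+\gamma/20W$. This changes $h$ by at most $5W(e^\kappa-1)=\gamma/4$ in norm. The conjugated resolvent therefore has norm at most $4/\gamma$, so

$$
|(R_s)_{il}|\le(4/\gamma)\,e^{-\kappa\,\mathrm{dist}(i,l)} .
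$$

Summing over the two-dimensional array gives $\|R_s\|_\infty=O(W^2/\gamma^3)$ at every frequency.

Let $\langle\cdot\rangle_E$ denote the average with weight $|\hat E|^2/2\pi T_e$. Smoothness of $E_0$ and $\gamma T\ge1$ give $\langle\omega^2\rangle_E=O(\gamma^2)$. They also show that the weight at $|\omega|>W/20$ is $O((\gamma/W)^k)$ for every $k$. Hence

$$
\langle\|R_s+G\|_\infty^2\rangle_E=O(\zeta^2/W^2),\qquad\langle\|R_s\|_\infty^4\rangle_E=O(W^{-4}). \tag{D1}
$$

In this appendix set $B^2=nV^2T_e/W^2=\pi/8J$, so that $WB^2=O(1)$. Since $\hat\beta=\sigma VR_sS\hat\alpha$, Eq. (D1) gives, on every trap $i$,

$$
\|\beta_i\|_2=O(B),\qquad\|\beta_i-\beta_{0,i}\|_2=O(\zeta B). \tag{D2}
$$

**Phase.** Let $s'$ differ from $s$ only at spin $j$, and mark its fields with primes. Equation (4) involves only that spin's trap:

$$
\ln M_{ss'}=-2iVs_j\sum_\sigma\sigma\int(\alpha_{j\sigma}+\beta'_{j\sigma})^*(\alpha_{j\sigma}+\beta_{j\sigma})\,dt .
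$$

The $|\alpha|^2$ term cancels between polarizations. The term quadratic in $\beta$ is $O(VB^2)=O(\zeta)$. In the linear terms, replacing $\beta$ by $\beta_0$ costs $O(\zeta WB^2)=O(\zeta)$. For $j\in\Lambda$, using $G_{jj}=0$, the phase is thus

$$
4nV^2T_e\,s_j\sum_{i\in\Lambda}G_{ji}s_i+O(\zeta)
=-\frac\pi2s_j\sum_{i\in\Lambda}A_{ji}s_i+O(\zeta).
$$

The leading term is the target phase. For $j\notin\Lambda$, the target phase is zero and the actual phase is $O(\zeta)$.

Feedforward adds the phase $\eta\gamma\,\mathrm{Im}(\beta_0-\beta_0',\,\beta+\beta')$. The first argument is real and supported on at most five traps, so Eq. (D2) bounds this phase by $O(\gamma\zeta B^2)$. The total phase error is therefore $\psi=O(\zeta)$.

**Dephasing.** Put $\Delta\beta=\beta-\beta'$ and $\Delta\beta_0=\beta_0-\beta_0'$. Subtracting the two equations of motion gives

$$
\Delta\hat\beta=2\sigma Vs_jR_{s'}\mathbf e_j(\hat\alpha_j+\hat\beta_j),\qquad
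\Delta\beta_0=-2\sigma Vs_jG\mathbf e_j\alpha_j,
$$

where $\mathbf e_j$ is the unit vector of spin trap $j$. Using $|\hat\beta_j|\le V\sqrt n\,\|R_s\|_\infty|\hat E|$ and Eq. (D1), we obtain

$$
\|\Delta\beta-\Delta\beta_0\|_2=O(\zeta B),
$$

with the norm taken over the whole array. By Eq. (16), $\|\Delta\beta_0\|_2^2=4B^2(1+z_jJ^2/W^2)$ for $j\in\Lambda$, and it is zero otherwise.

After feedforward the coherence has modulus $e^{-d}$, where

$$
d=\frac\gamma2\left[(1-\eta)\|\Delta\beta\|_2^2+\eta\|\Delta\beta-\Delta\beta_0\|_2^2\right]
=\frac{(1-\eta)\gamma}2\|\Delta\beta_0\|_2^2+O(\zeta^2).
$$

Finally, $p_j$ is the average over $s$ of

$$
\tfrac12(1-e^{-d}\cos\psi)=\tfrac12d+O(d^2+\psi^2).
$$

Both $d$ and $\psi$ are $O(\zeta)$, which proves Eq. (18).
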